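# A short proof of the Hang–Yang conjecture on $S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that, for every $\epsilon>0$, all positive solutions of $Pu+\epsilon u=-u^{-7}$ on $S^3$ are constant, where $P$ is the Paneitz operator. We introduce a scale-invariant Lipschitz constant which the Green operator does not increase and the nonlinearity strictly decreases. The same argument applies to GJMS operators of higher order, where it answers a question of Hyder and Ngô.

## 1. Introduction

The Paneitz operator of the unit sphere $S^3\subset\mathbb R^4$ is
$$
P=\Delta^2+\tfrac12\Delta-\tfrac{15}{16}=\left(\Delta-\tfrac34\right)\left(\Delta+\tfrac54\right).
$$

**Theorem 1.** *Let $\epsilon>0$, and let $u$ be a positive smooth solution of*
$$
Pu+\epsilon u=-u^{-7}\qquad\text{on }S^3. \tag{1}
$$
*Then $\epsilon<\frac{15}{16}$ and $u\equiv\left(\frac{15}{16}-\epsilon\right)^{-1/8}$.*

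**Previous results.** Hang and Yang [5] conjectured this for small $\epsilon$. Zhang [12] proved their conjecture using a compactness theorem, the method of moving planes, and the Kazdan–Warner identity. Hyder and Ngô [6] simplified that approach and extended it to higher order, still using compactness and still for small $\epsilon$.

Li and Wei [9] proved Theorem 1 for all $\epsilon>0$, and theirs is the simplest earlier proof I know. They derive the Case–Gursky–Vétois identity, which involves five curvature integrals of the metric $u^{-4}g_{S^3}$, and absorb its indefinite term. They then use the fact that this metric has positive scalar curvature, which they take from the maximum principle arguments of Gursky–Malchiodi [3] and Hang–Yang [4]. Their method also covers Einstein manifolds and some nonlinearities not treated here.

**What is new.** The new ingredient is the inequality in Lemma 2, from which Theorem 1 follows in a few lines. Section 2 contains the whole proof. Its tools are Green's formula, one change of variables by an inversion, and the convexity of $\sinh$. It needs no a priori estimate, maximum principle, continuity method, curvature computation, or identity of Obata or Kazdan–Warner type. Zhang's compactness and symmetry theorems [12, Theorems 1.1 and 1.2] are immediate consequences of Theorem 1.

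The proof does not depend on the order of the operator. In Section 3, which is not needed for Theorem 1, we use it to remove the smallness assumption from the theorem of Hyder and Ngô.

**Borrowed ideas.** Identity (6) below and the sign of its kernel are the standard starting point of the method of moving spheres in integral form; see Y. Y. Li [10], and Chen–Li–Ou [2] for planes. That method has been used for Liouville theorems on $S^n$, for example in [7, 11]. The link between comparison with Kelvin transforms and logarithmic gradient bounds appears in A. Li and Y. Y. Li [8]. Contracting a scale-invariant quantity is in the spirit of Birkhoff [1].

## 2. Proof of Theorem 1

Throughout, $|x-y|$ is the Euclidean (chordal) distance and $dy$ is surface measure. For a positive function $h$ on the sphere, define
$$
[h]=\sup_{x\ne y}\frac{1}{|x-y|}\left(\frac{h(x)}{h(y)}-\frac{h(y)}{h(x)}\right)
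=\sup_{x\neq y}\frac{2\sinh\left|\log h(x)-\log h(y)\right|}{|x-y|}.
$$
This number is finite if $h$ is Lipschitz, and it is zero only if $h$ is constant.

The first lemma is the well-known formula for the Green function of $P$. We include its proof.

**Lemma 1.** *For every $u\in C^\infty(S^3)$,*
$$
u(x)=-\frac1{8\pi}\int_{S^3}|x-y|\,Pu(y)\,dy .
$$

*Proof.* Fix $x$ and put $\rho(y)=|x-y|=2\sin(r/2)$, where $r$ is the geodesic distance from $x$. On radial functions $\Delta=\partial_r^2+2\cot r\,\partial_r$. Away from $x$ this gives
$$
\Delta\rho=2\rho^{-1}-\tfrac54\rho,\qquad \Delta\rho^{-1}=\tfrac34\rho^{-1}.
$$
The fluxes of $\nabla\rho$ and $\nabla\rho^{-1}$ out of a shrinking geodesic ball about $x$ tend to $0$ and $-4\pi$ respectively. So, as distributions, $(\Delta+\frac54)\rho=2\rho^{-1}$ and $(\Delta-\frac34)\rho^{-1}=-4\pi\delta_x$. Hence $P\rho=-8\pi\delta_x$. $\square$

**Lemma 2.** *Let $h$ be a positive Lipschitz function on $S^3$, and let*
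$$
u(x)=\int_{S^3}|x-y|\,h(y)^7\,dy .
$$
*Then $[u]\le[h]$.*

*Proof.* Fix $R>0$ with $[h]<1/R$, and fix distinct points $x,x'\in S^3$. On the line through them choose the point $p$, beyond $x$ as seen from $x'$, with $|p-x|\,|p-x'|=R^2$. Put
$$
\lambda(y)=\frac{R}{|y-p|},\qquad y^*=p+\lambda(y)^2\,(y-p).
$$
Thus $y\mapsto y^*$ is the inversion with centre $p$ and radius $R$. Since $R^2$ is the power of the point $p$ with respect to $S^3$, this involution maps $S^3$ onto itself. By construction $x^*=x'$ and $\lambda(x)>1$. The usual formulas for an inversion are
$$
\lambda(y^*)=\lambda(y)^{-1},\qquad |y^*-z^*|=\lambda(y)\lambda(z)\,|y-z|. \tag{2}
$$
So the inversion has Jacobian $\lambda^6$ on $S^3$, and it exchanges the cap $D=\{y\in S^3:\lambda(y)>1\}$ with the complementary open cap.

For $y\in D$ we have
$$
|y-y^*|=|y^*-p|-|y-p|=R\left(\lambda(y)-\lambda(y)^{-1}\right). \tag{3}
$$
Since $[h]<1/R$, it follows that $\frac{h(y)}{h(y^*)}-\frac{h(y^*)}{h(y)}\le\lambda(y)-\lambda(y)^{-1}$. The function $t\mapsto t-t^{-1}$ is increasing on $(0,\infty)$, so
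$$
h(y)\le\lambda(y)\,h(y^*)\qquad\text{for all } y\in D. \tag{4}
$$

Now put $k(y)=|x^*-y|-\lambda(x)|x-y|$. By (2), $k(y^*)=-\lambda(y)k(y)$. Expanding the squares about $p$ gives
$$
|x^*-y|^2-\lambda(x)^2|x-y|^2=\left(\lambda(x)^2-1\right)\left(R^2-|y-p|^2\right), \tag{5}
$$
so $k>0$ on $D$. We change variables by the inversion in the complementary cap and then use (4):
$$
u(x^*)-\lambda(x)u(x)=\int_{S^3}k\,h^7\,dy
=\int_Dk(y)\left(h(y)^7-\lambda(y)^7h(y^*)^7\right)dy\le0. \tag{6}
$$
Thus $u(x')/u(x)\le\lambda(x)$, and (3) with $y=x$ gives
$$
\frac{u(x')}{u(x)}-\frac{u(x)}{u(x')}\le\lambda(x)-\lambda(x)^{-1}=\frac{|x-x'|}{R}.
$$
The points $x,x'$ were arbitrary, so $[u]\le1/R$. Finally, let $1/R$ decrease to $[h]$. $\square$

*Proof of Theorem 1.* Put $F(t)=\frac1{8\pi}(\epsilon t+t^{-7})$ and $h=F(u)^{1/7}$. By (1) and Lemma 1, $u(x)=\int_{S^3}|x-y|\,h(y)^7dy$. So $[u]\le[h]$ by Lemma 2.

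On the other hand, because $\epsilon>0$,
$$
\frac{d\log F}{d\log t}=\frac{\epsilon t^8-7}{\epsilon t^8+1}\in(-7,1).
$$
On the compact interval $[\min u,\max u]$, the absolute value of this derivative is therefore at most $7\theta$ for some $\theta\in(0,1)$, which may depend on $u$. By the mean value theorem,
$$
|\log h(x)-\log h(y)|\le\theta\,|\log u(x)-\log u(y)|.
$$
By convexity, $\sinh(\theta s)\le\theta\sinh s$ for $s\ge0$. Hence
$$
[u]\le[h]\le\theta\,[u].
$$
Since $[u]$ is finite, it is zero, and $u$ is constant. Equation (1) now reads $u^{-8}=\frac{15}{16}-\epsilon$. $\square$

**Remark.** The moving plane proofs must control the increasing term $\epsilon t$ in $F$ by the decreasing term $t^{-7}$. This is why they need a uniform bound on $u$ and a small $\epsilon$. Here only the absolute value of $d\log F/d\log t$ matters, so $F$ need not be monotone.

## 3. Other dimensions and orders

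Let $n\ge1$, $\beta>-n$ and $\beta\ne0$, and write
$$
I_\beta f(x)=\int_{S^n}|x-y|^\beta f(y)\,dy,\qquad q=\frac{2n+\beta}{|\beta|}.
$$

**Theorem 2.**

(a) *Every positive Lipschitz function $f$ on $S^n$ satisfies*
$$
\big[(I_\beta f)^{1/\beta}\big]\le\big[f^{1/(2n+\beta)}\big].
$$

(b) *Let $F:(0,\infty)\to(0,\infty)$ be $C^1$, with $|tF'(t)|<qF(t)$ for all $t>0$. Then every positive Lipschitz solution of $u=I_\beta(F(u))$ is constant.*

*Proof.* (a) Put $h=f^{1/(2n+\beta)}$, $u=I_\beta f$ and $v=u^{1/\beta}$. Choose $R$, $x$, $x'$ and the inversion as in Lemma 2. Formulas (2)–(5) hold unchanged, and the Jacobian is now $\lambda^{2n}$. The kernel
$$
k(y)=|x^*-y|^\beta-\lambda(x)^\beta|x-y|^\beta
$$
is integrable because $\beta>-n$. For $y\neq x,x^*$, it satisfies $k(y^*)=-\lambda(y)^\beta k(y)$ by (2). It has the sign of $\beta$ on $D\setminus\{x\}$ by (5). As in (6),
$$
u(x^*)-\lambda(x)^\beta u(x)=\int_Dk(y)\left(h(y)^{2n+\beta}-\big(\lambda(y)h(y^*)\big)^{2n+\beta}\right)dy.
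$$
By (4), this is nonpositive if $\beta>0$ and nonnegative if $\beta<0$. In both cases $v(x')\le\lambda(x)v(x)$. By (3) we get $[v]\le1/R$, and hence $[v]\le[h]$.

(b) Take $f=F(u)$ in (a). There is $\theta\in(0,1)$ with $|tF'(t)|\le\theta qF(t)$ on $[\min u,\max u]$. Therefore
$$
|\log h(x)-\log h(y)|\le\frac{\theta q}{2n+\beta}\,|\log u(x)-\log u(y)|=\theta\,|\log v(x)-\log v(y)|.
$$
So $[v]\le[h]\le\theta[v]<\infty$, and $v$ is constant. $\square$

The GJMS operator of order $2m$ on $S^n$ is
$$
P_{2m}=L_1L_2\cdots L_m,\qquad L_j=-\Delta-\left(j-\tfrac n2\right)\left(j+\tfrac n2-1\right).
$$
Hyder and Ngô [6, Theorem 1.1] proved the next statement for $\epsilon$ below some threshold $\epsilon_*\in(0,1)$. In the remarks after that theorem they asked whether it holds for $\epsilon\in[\epsilon_*,1)$. Li and Wei [9] settled the case $(n,m)=(3,2)$. I know of no earlier answer in the other cases.

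**Corollary 3.** *Let $n\ge3$ be odd, let $m>n/2$ be an integer, and put $q=\frac{2m+n}{2m-n}$. Let $\epsilon\ge0$ and $0<\alpha\le q$, with $(\epsilon,\alpha)\ne(0,q)$. If $u$ is a positive smooth solution of*
$$
P_{2m}u=P_{2m}(1)\,\left(\epsilon u+u^{-\alpha}\right)\qquad\text{on }S^n,
$$
*then $\epsilon<1$ and $u\equiv(1-\epsilon)^{-1/(\alpha+1)}$.*

*Proof.* Let $\beta=2m-n$, so that the two definitions of $q$ agree. With $\rho(y)=|x-y|$, the radial computation of Lemma 1 gives, away from $x$,
$$
\Delta\rho^a=a(a+n-2)\rho^{a-2}-\tfrac a4(a+2n-2)\rho^a.
$$
Taking the flux at $x$ into account, we obtain as distributions
$$
L_1\rho^{2-n}=(n-2)|S^{n-1}|\,\delta_x,\qquad
L_j\rho^{2j-n}=-(2j-n)(2j-2)\,\rho^{2j-2-n}\quad(j\ge2).
$$
Hence $P_{2m}\rho^\beta=c\,\delta_x$, and $c\ne0$ because $n$ is odd. That is, $c\,\varphi=I_\beta(P_{2m}\varphi)$ for all smooth $\varphi$. The choice $\varphi=1$ gives $c=A\,P_{2m}(1)$, where $A=I_\beta1$ is a positive constant. Thus $P_{2m}(1)\neq0$, and
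$$
u=I_\beta(F(u)),\qquad F(t)=A^{-1}\left(\epsilon t+t^{-\alpha}\right).
$$
The quotient $tF'(t)/F(t)$ lies in $(-\alpha,1)$ if $\epsilon>0$, and equals $-\alpha$ if $\epsilon=0$. Since $q>1$, it lies in $(-q,q)$ in both cases. By Theorem 2(b), $u$ is constant, and the equation becomes $u^{-\alpha-1}=1-\epsilon$. $\square$

The case $(\epsilon,\alpha)=(0,q)$ must be excluded. There the equation is conformally invariant, and Möbius transformations turn $u\equiv1$ into nonconstant solutions.
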